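# Braid groups of marked surfaces: a short proof of the presentation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berenstein, Huang and Retakh attach a braid group to each triangulation of a marked surface with punctures and orbifold points, and present it by generators and relations. We give a short proof of this presentation, starting from the definition of the group. Their list of relations needs correcting for one local configuration and for six small surfaces. We prove the corrected statement in these cases too.

## 1. Introduction and main results

### 1.1. Braid groups of triangulations

The symmetries of the noncommutative clusters of [BHR] come from a groupoid ${\bf TSurf}_\Sigma$ whose objects are the triangulations $\Delta$ of a marked surface $\Sigma$. Its automorphism groups $Br_\Delta$ contain one twist $T_k$ for each arc $k$. The presentation theorem [BHR, §3.3] describes $Br_\Delta$ by nine families of relations (R1)–(R9) among the twists.

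Label the arcs of $\Delta$ by elements $x_k$ of a group $G$. Flips act on such labelings by a simple conjugation rule.

**Theorem 1.1** (Theorem 3.2). *The twists generate $Br_\Delta$. The map $T_k\mapsto x_k$ extends to a homomorphism if and only if the Artin relations hold after every sequence of flips.*

**Theorem 1.2** (Theorem 3.3). *The group $Br_\Delta$ is presented by the relations (P1)–(P7) of Section 3.3.*

These relations are equivalent to (R1)–(R9), with two exceptions.

- If a once punctured bigon has both sides on one triangle, the list in [BHR] can lack a relation.
- On six small surfaces, that list can contain a relation which fails in $Br_\Delta$.

Remark 3.4 gives the exact comparison, and Example 3.5 shows that the corrections are necessary.

### 1.2. The method

The proof in [BHR, §§6.3–6.4] checks every relation against every position of the flipped arc, and then rebuilds the groupoid from the presented group. We shorten it in three ways.

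- We do not rebuild the groupoid. It acts on labeled triangulations, and one rank two lemma verifies this for squares, pentagons and hexagons at once.
- Annuli and once punctured bigons are treated together, and each relation is a smaller relation seen after one flip. A case check remains (Lemma 4.3), but each case takes a line or two.
- We never expand the relation at a puncture with loops. Cutting along an arc removes the puncture, and induction shows that the relation does not depend on any choices.

### 1.3. Earlier work

The rule for flipping labels is due to Barot–Marsh [BM] and Grant–Marsh [GM]. The groupoid goes back to King–Qiu [KQ]. We use their manipulation of the relation $X^2=Y^m$ (see also [HHQ]) and their argument for generation. The relations for annuli come from Qiu–Zhou [QZ1]. Punctured surfaces with boundary are treated through surface braid groups in [QZ2], which takes its presentation in terms of triangulations from [BHR].

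Coxeter analogues appear in [FeT, FeST2]. The latter, like us, discards flips at a source or sink outside a relation. The missing relation resembles the additional relation of type $\widetilde D_4$ in [FeT]. From [BHR] we use only definitions.

## 2. Notation and basic results on marked surfaces

Let $\Sigma$ be a connected marked surface as in [BHR, §2.1]; disconnected surfaces give direct products. *Puncture* means ordinary puncture. Special punctures and $0$-punctures are both called *orbifold points*. We leave aside spheres with at most three marked points and monogons with at most one interior marked point. These have at most four triangulations, and their groups are free abelian directly from the definition.

*Arc* means internal non-pending arc. A loop around a single orbifold point is *heavy*, and all other arcs are *light*. Put $\nu_k=2$ for heavy $k$ and $\nu_k=1$ for light $k$. The inner arc $r$ of a self-folded triangle is a *radius*, and $\ell(r)$ is the loop around it. For other arcs $\ell(k)=k$. A light arc that is not a radius is *plain*. Every arc other than a radius can be flipped, and the new arc inherits its name.

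An arc $i$ *lies on* a triangle that is not self-folded if $\ell(i)$ is one of its sides. Each such triangle gives an arrow $i\to j$ when $\ell(j)$ follows $\ell(i)$ clockwise. Opposite arrows cancel. Let $q_{ij}=-q_{ji}$ be the signed number of arrows $i\to j$, and call $i,j$ *adjacent* if $q_{ij}\neq0$. By [FST, FeST1], the flip $\mu_k$ reverses the arrows at $k$, and for $l\ne k$ it changes the column $w_j=q_{jl}$ by
$$w'_k=-w_k,\qquad w'_j=w_j+\nu_k\big([w_k]_+[q_{jk}]_+-[-w_k]_+[q_{kj}]_+\big).\tag{2.1}$$
Put $m_{ij}=2,3,4,\infty$ when $\nu_i\nu_jq_{ij}^2=0,1,2,4$, respectively.

A *belt* is a pair of arcs $b,g$ lying on the same two triangles. It is either an *annulus*, with a double arrow $b\Rightarrow g$, or a *bigon*, where $b,g$ are the two arcs at a bivalent puncture and $q_{bg}=0$. The other arcs on these triangles are its *outer arcs*. On the once punctured torus, where the two third sides coincide, we declare that there are no outer arcs.

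An oriented $3$-cycle of single arrows either lies on one triangle or consists of the arcs at a trivalent puncture. Indeed, if its arrows come from three different triangles, their corners close up around one vertex.

Let $i,j$ be arcs that are not radii and do not form a bigon. Flipping them alternately traces an infinite line if $m_{ij}=\infty$. Otherwise it traces a cycle of length $m_{ij}+2$, called a *face*. The loop $\ell(r)$ of a radius $r$ spans a face with any other flippable arc. On this face, $r$ is a radius only at the two vertices containing $\ell(r)$.

**Theorem 2.1** ([Ha, Ht]; see [FST, Theorem 3.10]). *The flip graph is connected, and it becomes simply connected when the faces are filled in.*

Here orbifold points are treated as unmarked holes. The theorem also applies to $\Sigma$ cut along arcs.

A *spoke* at a puncture $p$ is an arc with exactly one end at $p$. If $p$ has a spoke and a loop, then some triangle has a spoke and a loop at $p$ as sides. Flipping that loop lowers the number of loops at $p$.

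## 3. Triangulations and braid groups

Write $x^y=yxy^{-1}$. Let $B_m(x,y)$ be the relation $xyx\cdots=yxy\cdots$ with $m$ factors on each side; $B_\infty$ is empty.

### 3.1. The groupoid

**Definition 3.1** ([BHR, §3.1]). The groupoid ${\bf TSurf}_\Sigma$ has generators $h_{\Delta,\Delta'}\colon\Delta'\to\Delta$. Put $h^+_{\Delta,\Delta'}=h_{\Delta,\Delta'}$, $h^-_{\Delta,\Delta'}=h_{\Delta',\Delta}^{-1}$ and $T_k=h_{\Delta,\mu_k\Delta}h_{\mu_k\Delta,\Delta}$. The relations are:

- (G1) $h_{\Delta_0,\mu_k\Delta}=h_{\Delta_0,\Delta}\,h^{\varphi}_{\Delta,\mu_k\Delta}$.
- (G2) $h_{\mu_k\Delta,\Delta_0}=h^{\bar\varphi}_{\mu_k\Delta,\Delta}\,h_{\Delta,\Delta_0}$ if $\Delta$ and $\mu_k\Delta$ are at distances $2$ and $3$ from $\Delta_0$.
- (G3) $T_bT_g=T_gT_b$ for every bigon $b,g$.

Here $\varphi$ is the sign of the $k$-th $c$-vector of $\Delta$ relative to $\Delta_0$, and $\bar\varphi$ is the corresponding sign for the opposite orientation. Set $Br_\Delta=\mathrm{Aut}(\Delta)$.

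By sign coherence [GHKK], $\varphi$ is the sign of $w_k\neq0$, where $w$ is a positive vector at $\Delta_0$ transported by (2.1).

We write $[k]=h_{\Delta,\mu_k\Delta}$ and read products from left to right as paths of flips, so that $T_k=[k][k]$. For a radius $r$ with loop $\ell$, put $T_r=[\ell]\,T_r\,[\ell]^{-1}$, with the middle twist taken at $\mu_\ell\Delta$. This is the value required by the conjugation formula of [BHR, §3.2]. Their tagged groupoid is the product of ${\bf TSurf}_\Sigma$ with a groupoid having trivial automorphism groups, so it gives the same groups.

### 3.2. Labeled triangulations

A *labeling* $s=(\Delta,x)$ assigns an element $x_k\in G$ to each arc. The flip $\mu_ks$ replaces $x_j$ by $x_j^{x_k}$ whenever $j\to k$, and keeps the other labels. The *Artin relations* of $s$ are the relations $B_{m_{ij}}(x_i,x_j)$. Call $s$ *stable* if they hold after every sequence of flips, including the empty one.

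**Theorem 3.2.** *The twists generate $Br_\Delta$. The map $T_k\mapsto x_k$ extends to a homomorphism $Br_\Delta\to G$ if and only if $(\Delta,x)$ is stable.*

The proof is in Section 4.2.

### 3.3. Presentation of braid groups

We use the same letter for an arc and for its twist or label. In (P4)–(P6), $a$ and $d$ are outer arcs of a belt lying on different triangles. The belt is named so that $g\to a\to b$. We put $\epsilon=1$ for an annulus and $\epsilon=-1$ for a bigon.

**Theorem 3.3.** *The following are defining relations for $Br_\Delta$.*

- **(P1)** *The Artin relations.*
- **(P2)** *$B_2(c^a,b)$, if $a\to b\to c\to a$ are single arrows on one triangle, $a$ is light, and at least one of $a,b,c$ is plain.*
- **(P3)** *For an annulus $b\Rightarrow g$ with outer arc $a$: $B_3(g^a,b)$ if $a$ is light, and $B_2(g^a,b)$ if $a$ is heavy.*
- **(P4)** *$B_2(a,d^{gb^\epsilon})$, if $a,d$ are not adjacent and at least one of them is plain.*
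- **(P5)** *$B_3(a,d^{gb})$, if the belt is an annulus and $a\to d$.*
- **(P6)** *If $a\to d\to z\to a$ lie on one triangle: $B_2(a^{g^\epsilon b},d^z)$ when $z$ is plain, and $B_3(a^{gb},d^z)$ when $z$ is heavy and the belt is an annulus.*
- **(P7)** *Let $p$ be a puncture with a spoke. Flip loops at $p$, lowering their number at each step, until none is left. If the arcs at $p$ then have labels $y_1,\dots,y_n$ in clockwise order and $n\ge2$, then*
$$y_1\cdots y_n\,y_1\cdots y_{n-2}=y_2\cdots y_n\,y_1\cdots y_{n-1}.$$

*In (P7) one instance per puncture suffices, provided $y_n$ labels a spoke of $\Delta$.*

The proof occupies Sections 4.3–4.5.

**Remark 3.4.** The identities at the start of Section 4.3 give the following dictionary. We read (R8) in the quiver form used in the proof in [BHR]: a chordless $4$-cycle in which only $\gamma$ may be heavy.

| [BHR] | Theorem 3.3 |
|---|---|
| (R1), (R2) | (P1) |
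| (R3) | (P2), and (P7) for three spokes |
| (R4) | (P3) |
| (R5) | (P4) for an annulus with $a$ light |
| (R6): $B_3(g^{da},b)$ | (P5) |
| (R6): $B_3(g^{ad},b)$ | a consequence of (P6) and (A) below, when $z$ is plain |
| (R7) | (P6) for an annulus with $z$ plain |
| (R8) | (P4) for a bigon, and (P7) for four spokes |
| (R9) | (P7) |

For an annulus with $a$ heavy, (P4) follows from (P4) for $(d,a)$ and (P3). Indeed, the two orders give two forms of one cycle relation in $\mu_ds$. So only the following differences remain.

(a) Relation (P6) for a bigon is absent from [BHR].

(b) On the torus with one boundary component and no marked points but one on it, and on the torus with one puncture and one orbifold point, $B_3(g^{ad},b)$ must be dropped. On the second surface, (P6) with $z$ heavy replaces it.

(c) In (P2), (P4) and (P6) we require a plain arc, where [BHR] also allows a radius. This matters only on the twice punctured torus and on spheres with four marked points, of which two, three or four are punctures.

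**Example 3.5.** Below, a hyperplane stands for the Euclidean reflection in it.

(a) Triangulate the twice punctured bigon by the five arcs of (P6) with $\epsilon=-1$. Take
$$a:\ x_1=x_2,\qquad d:\ x_1=x_3,\qquad g=z:\ x_1=x_4,\qquad b:\ x_2=x_3+1.$$
Then (R1)–(R9) hold. But $a^b$ and $d^{gz}=d$ have distinct parallel mirrors, so (P6) fails.

In each of the next examples the relations of Theorem 3.3 hold, while a relation of [BHR] fails. That relation is therefore false in $Br_\Delta$.

(b) On the two tori of Remark 3.4(b), take $a=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, $d=\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$, $b=g=a^d$, and $z=b^2$ if $z$ is present. Then $g^{ad}$ and $b$ are transvections along $(1,2)$ and $(1,-1)$, so $B_3(g^{ad},b)$ fails.

(c) For the four surfaces of Remark 3.4(c), use these labelings.

- *Four punctures.* Cap an annulus with two self-folded triangles. Take $x_2=x_3$ and $x_2=x_3+1$ for $b,g$, take $x_3=\pm x_4$ for the loops, and take $x_1=x_2$ for both radii. Then (R5) fails for the radii.
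- *Three punctures.* Replace one of these self-folded triangles by a heavy loop labeled by the product of its two labels. Then (R5) fails for the remaining radius.
- *Two punctures.* Cap a triangle with heavy loops $x_1=\pm x_2$ and a self-folded triangle with loop $x_1=0$ and radius $x_2=1$. Then (R3) fails for the radius.
- *The torus.* In (P6) take $b,g:x_2=\pm x_3$, $a:x_1=x_2$, $d:x_2=x_4$, and let $z:x_1=x_4$ enclose the radius $x_1+x_4=1$. One checks (P7) with the flips $z,a,d,b,g$. Then (R7) fails for the radius.

## 4. Proofs of main results

### 4.1. A rank two lemma

Let $i,j$ span a face with $q_{ij}\ge0$, and put $m=m_{ij}$. The *short path* flips $i,j$. The *long path* consists of the $m$ flips $j,i,j,\dots$. Both end at the same triangulation.

**Lemma 4.1.** *Transport a vector $w$ by (2.1), and suppose that its entry at the arc being flipped is never zero. Call a flip negative if this entry is negative.*

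*(a) Going around the face in the direction of the long path, exactly two flips are negative, and they are cyclically consecutive.*

*(b) Suppose $B_m(x_i,x_j)$. Then the two paths give the same labels to the two new arcs. The product of the labels of the negative flips, with later ones on the left, is also the same for both paths.*

*(c) Suppose in addition that each flipped label commutes with the labels of all arcs not adjacent to it. Then the two paths give the same labeling.*

*Proof.* (a) This is rank two periodicity, as in [FZ]. The successive entries satisfy $w_{t+1}+w_{t-1}=e_t[w_t]_+$, where $e_t=0$ for $m=2$, $e_t=1$ for $m=3$, and $e_t$ alternates between $1$ and $2$ for $m=4$. For $u,v\ge0$ there are periodic solutions with periods
$$(-u,-v,u,v),\qquad(-u,-v,u,u+v,v),$$
$$(-u,-v,u,u+v,u+2v,v),\qquad(-u,-v,u,2u+v,u+v,v).$$
Their shifts account for all initial values.

(b) Put $y_0=x_i$, $y_1=x_j$ and $y_{t+1}=y_{t-1}^{y_t}$. Then $y_{t+1}y_t=x_jx_i$ for all $t$, and $B_m$ gives $y_m=x_i$ and $y_{m+1}=x_j$. The long path flips the labels $y_1,\dots,y_m$ and ends with $y_m,y_{m+1}$. The short path flips $x_i,x_j$ and changes neither. This proves the first claim.

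Mark the two edges found in (a). A flip of the long path is negative when its edge is marked. A flip of the short path is negative when its edge is unmarked. Hence both products equal

- $x_jx_i$ if both marked edges are on the long path;
- $1$ if both are on the short path;
- $x_j$ if they are the two first edges;
- $x_i$ if they are the two last edges.

(c) A flip at $k$ conjugates a third label $x_l$ by $x_k$ when $q_{kl}<0$. When $q_{kl}=0$, conjugating makes no difference. Apply (b) to a small generic perturbation of the column $(q_{kl})_k$. ∎

If $x_k$ commutes with the labels of the arcs not adjacent to $k$, then
$$\mu_k\mu_ks=s^{x_k},\tag{4.1}$$
where $s^y$ denotes simultaneous conjugation of all labels.

**Corollary 4.2.** *Flip a labeling along all edges of a face but one. Suppose that at every vertex the Artin relations involving an arc of the face hold. Then the remaining flip exchanges the first and last labelings, up to conjugation.*

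*Proof.* Use (4.1), and apply Lemma 4.1(c) at the vertex whose short path ends with the remaining edge. ∎

### 4.2. Proof of Theorem 3.2

**Step 1: local relations.** We show that the groupoid is presented by the flips $[k]$, subject to (G3) and
$$\text{short path}=\text{long path},\qquad\qquad [k]\,T_j=T_j\,[k]\quad(q_{jk}\le0).\tag{4.2}$$
In the second relation $j\neq k$, and $j$ is a radius neither before nor after the flip.

Relation (G1) says that $h_{\Delta_0,\Delta}$ is the signed product of flips along any path from $\Delta_0$ to $\Delta$. Backtracks cancel. By Theorem 2.1, its remaining content is that signed products around faces are trivial. By Lemma 4.1(a), these are the relations "short path = long path". Each of them occurs, by taking its starting vertex as $\Delta_0$.

On a face, let $X$ denote any flip in the short direction and $Y$ any flip in the long direction. Then $X^2=Y^m$, so $X^2$ commutes with $Y$. The two twists at a vertex are $XY$ and $YX$. This gives the second relation of (4.2) when $m_{jk}<\infty$. It also gives the Artin relation for these twists, since both alternating products equal $X^{m+2}$.

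Now consider (G2) for successive flips $i,j,k$ through $\Delta_0,\dots,\Delta_3$. If $k\ne i$, all signs are positive and (G2) follows from (G1). If $k=i$, it reads
$$h_{32}h_{21}h_{10}^{\sigma}=h_{32}^{\sigma}h_{21}h_{10}.$$
By (2.1), the sign $\sigma$ on both sides is $+$ exactly when $j\to i$ in $\Delta_3$. For $\sigma=+$ the relation is trivial. For $\sigma=-$ it is $T_i[j]=[j]T_i$ at $\Delta_2$, an instance of (4.2). Every instance with $m_{ij}=\infty$ arises this way. Indeed, a path of length at most two from $\Delta_0$ to $\Delta_3$ could flip only $i$ and $j$, and these flips trace a line.

**Step 2: the twists form a stable labeling and generate.** We claim that for all $j\ne k$,
$$[k]\,T_j\,[k]^{-1}=\begin{cases}T_j&\text{if }q_{jk}\le0,\\ T_j^{T_k}&\text{if }q_{jk}\ge0.\end{cases}\tag{4.3}$$
The second line is the first line for the reverse flip. So (4.2) proves the claim if $j$ is a radius on neither side. If $j$ is a radius on just one side, then $k$ is its loop there, and the claim follows from the definition of $T_j$ and (G3).

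If $j$ is a radius on both sides, consider the face of $k$ and $\ell(j)$. The claim for $j$ is known on all its other edges. Write the face relation so that our edge ends the short path. Lemma 4.1(b), applied to perturbations of the column of $j$, then gives the claim on this edge too.

By (4.3), transporting the twists along a flip is the same as flipping the labeling by twists. The Artin relations hold for faces by Step 1, and for bigons by (G3). For a radius $r$, flip $\ell(r)$. As $T_r$ commutes with $T_{\ell(r)}$, this only conjugates each pair $(T_r,T_j)$, and we are back in the previous cases. Hence the labeling by twists is stable, and so are its homomorphic images.

Also by (4.3), flips carry the subgroups generated by the twists onto one another. These subgroups are therefore normal. In the quotient groupoid, backtracks and faces are trivial, so Theorem 2.1 shows that the twists generate $Br_\Delta$.

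**Step 3: the action.** Let $s=(\Delta,x)$ be stable. Consider pairs $(t,u)$, where $t$ is a stable labeling of any triangulation and $u\in G$. The group $G$ acts by $y\cdot(t,u)=(t^y,yu)$. Let $t_k$ be the label of $k$ in $t$, take signs relative to $\Delta$, and put
$$(t,u)\,[k]=\begin{cases}(\mu_kt,\ t_ku)&\text{if }\varphi=-,\\(\mu_kt,\ u)&\text{if }\varphi=+.\end{cases}$$
These maps commute with $G$. By (4.1), $(t,u)\,T_k=t_k\cdot(t,u)$. This shows that they are bijections, and it gives (G3) and the second relation of (4.2). Lemma 4.1(b),(c) gives the first. So the groupoid acts, and the formula for $T_k$ holds for radii too.

A word in the twists now sends $(s,1)$ to $(s^y,y)$, where $y$ is the same word in the $x_k$. Thus $T_k\mapsto x_k$ extends to a homomorphism. ∎

### 4.3. The relations (P1)–(P6) under a flip

Write $\sim$ for simultaneous conjugacy of unordered pairs. The relation $B_3(x,y)$ says $x^y=y^{x^{-1}}$, and $B_4(x,y)$ says $x^{y^x}=x^{y^{-1}}$. Therefore:

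- **(A)** If $B_3(k,y)$ and $B_2(x,y)$, then $(x^{k^{\pm1}},y)\sim(x,k^{y^{\pm1}})\sim(x,k)$.
- **(B)** If $B_4(x,y)$ and $B_2(y^x,z)$, then $(x,z)\sim(x^{y^{-1}},z)$.

Let $s$ satisfy (P1). For a cycle $a\to b\to c\to a$ of single arrows with $a$ light, let $t_a$ be the relation $B_2(c^a,b)$. If $b$ is light too, then $(c^a,b)\sim(c,a^b)$, so $t_a\Leftrightarrow t_b$. We call these equivalent forms the *cycle relation*. At a trivalent puncture it is equivalent to (P7), by (4.6) below.

For a belt put $\pi(a,d)=(a,d^{gb^\epsilon})$. Then
$$\pi(a,d)\sim(a^{g^{-1}},d^{b^\epsilon}),\qquad\text{and for a bigon}\quad\pi(a,d)\sim(a^b,d^g)\sim\pi(d,a).\tag{4.4}$$
If $a$ and $d$ are light, then
$$\pi(a,d)\sim(g^a,b^{d^{-\epsilon}}).\tag{4.5}$$
In particular $\pi(a,d)\sim\pi(d,a)$ when $a,d$ are light and not adjacent.

These formulas identify each relation with a smaller one after a flip.

- **(T1)** If $a$ is plain, $t_a$ is the Artin relation of $b,c$ in $\mu_as$.
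- **(T2)** If $a$ is not a radius, (P3) is the Artin relation of $b,g$ in $\mu_as$. If $a$ is light, it is the Artin relation of $a,g$ in $\mu_bs$, since $(g^a,b)\sim(g,a^b)$.
- **(T3)** If $a$ is plain, (P4) says $B_2(g^a,d^{b^\epsilon})$. This is $t_b$ for the triangle of $d,b,g$ in $\mu_as$.
- **(T4)** If $a\to d$, then in $\mu_as$ the arcs $g,d$ form a belt of the same type, with outer arcs $b\to a$. Relation (P5) says $B_3(g^a,d^b)$, which is (P3) for this belt and the outer arc $b$.
- **(T5)** Relation (P6) is (P4) or (P5) for $\pi(d,a)$ in $\mu_zs$.
- **(T6)** For a bigon, (P6) says $B_2(a^b,d^{gz})$. In $\mu_bs$ the arcs $a,d$ form an annulus whose outer arcs include $z$ and the radius $g$. In $\mu_gs$ they form a bigon whose outer arcs include $z$ and the radius $b$. By (4.5), (P6) is (P4) for either configuration.

Finally, *duality* reverses the orientation of $\Sigma$ and inverts all labels. It preserves the cycle relations and the list (P1)–(P6), exchanging $\pi(a,d)$ with $\pi(d,a)$. It commutes with flips up to conjugation.

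**Lemma 4.3.** *Suppose that $k$ is light or that $\Delta$ has no radii. If $s^*=\mu_ks$ satisfies (P1)–(P7) and $s$ satisfies (P7), then $s$ satisfies (P1)–(P6). One instance of (P7) per puncture is enough here.*

*Proof.* Letters denote labels in $s$. The Artin relations involving $k$ pass from $s^*$ to $s$. So $\mu_ks^*$ is conjugate to $s$, and we may apply (T1)–(T6) to $s^*$ as well.

**(P1).** The pair $i,j$ is merely conjugated, and $m_{ij}$ is unchanged, unless $i\to k\to j$ after renaming. Assume this, and $m_{ij}<\infty$. There are three cases.

- $q_{ij}\ge0$. Then $i\to j\to k\to i$ in $s^*$. Either $t_k$ or (P3) there is the required relation for $(j^k,i^k)$.
- $q_{ij}=-1$ and $i,j$ are not adjacent in $s^*$. Then $k$ is light, and by duality we may take $j$ light. As $i^k$ commutes with $j$, (A) gives $(i,j)\sim(i,k)$, and $m_{ij}=m_{ik}$.
- $q_{ij}=-1$ and $i\to j$ in $s^*$. By duality, either $k\Rightarrow j$, or $k$ is heavy and $i$ is plain. Then (P3) or $t_i$ in $s^*$ concerns the pair $(k^{i^k},j)$. If $i$ and $k$ are light, it reads $B_3(i,j)$. Otherwise it is a commutation, and (B) gives $(i^k,j)\sim(i,j)$.

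Each remaining relation is described by at most three triangles. Say that $k$ *links* two of its arcs $x,y$ if $k$ is not a side of these triangles and $x\to k\to y$. This can happen only for (P2) and (P4). If $k$ is not a side and links nothing, the same relation occurs in $s^*$, up to conjugation. We go through the other positions of $k$.

**(P2).**

- If $k$ is a light arc of the cycle, use (T1).
- If $k$ is heavy, by duality $a\to k\to c$ with $a$ plain. Then $t_a$ in $s^*$ concerns $(k^{a^k},c)=(k^{a^{-1}},c)\sim(k,c^a)$.
- If $k$ is the loop of a radius, say $c$, then $k,c$ form a bigon in $s^*$. Its relation (P4) concerns $(a^k,b^{ck})\sim(a,b^c)$.
- If $k$ links two arcs, they form a belt in $s^*$ with non-adjacent outer arcs $k$ and the third arc. Apply (T3) to $s^*$.

**(P4)–(P6), with $k$ in the annulus.** By duality $k=b$. Up to conjugation, the flip only replaces $(b,g)$ by $(g^{b^{-1}},b)$. The product $gb$ is unchanged, and so are the three relations.

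**(P4), remaining positions.**

- If $k$ is in the bigon, by symmetry $k=b$. Then $B_2(a^b,d^g)$ is $t_g$ in $s^*$.
- If $k\in\{a,d\}$, by duality $k=a$. For light $a$, use (T3). For heavy $a$ the belt changes type, and $\pi(d,a)$ in $s^*$ is conjugate to $(a^{g^a},d^{b^\epsilon})=(a^{g^{-1}},d^{b^\epsilon})$.
- If $k$ links $a$ and $d$, apply (T5) to $s^*$. If $k$ is the loop of a radius $a$ or $d$, apply (T6) to $s^*$. In both cases $a,d$ are light, so their order does not matter.

**(P3).** For heavy $a$ this is (P7) at the base point of $a$. Let $a$ be light. For $k\in\{a,b,g\}$, use (T2) and duality. Otherwise $g\to k\to b$.

- Let $k$ be light and not adjacent to $a$. Then $t_a$ in $s^*$ says that $g^{ak}$ commutes with $b$. By (A), $(g^a,b)\sim(g^{ak},k)\sim(g,k)$.
- Let $k$ be heavy. Then (P4) gives $B_2(g^a,k^b)$, and $g^k$ commutes with $b$ by (P1) in $s^*$. By (B) and (A), $(g^a,b)\sim(g^{ak},b)\sim(g^k,a)\sim(g,a)$.
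- Let $k$ be adjacent to $a$, so by duality $k\to a$. By (T4), $s^*$ has an annulus with outer arcs $b\to k$. Its relation (P5) concerns $(b,k^{a\,g^k})=(b,g^a)$.

**(P5), remaining positions.** For $k\in\{a,d\}$, use (T4) and duality. Let $k$ be the third side of the triangle of $a,d$. If it is heavy, apply (T5) to $s^*$. If it is light, (P4) in $s^*$ says that $a$ commutes with $d^{gbk}$. Since $k$ commutes with $gb$, (A) gives $(d^{gb},a)\sim(d,k)$.

**(P6), remaining positions.** For $k=z$ use (T5), and for $k$ in the bigon use (T6). By duality only $k=a$ is left. Put $g'=g^a$ and $z'=z^a$. By (T4), relation (P6) of $s^*$ concerns a pair conjugate to $(b^{g'^\epsilon},a^{d^{-1}z'})$. Since $z'$ commutes with $d$,
$$b^{g'^\epsilon}=a^{ag^\epsilon b},\qquad a^{d^{-1}z'}=a^{z'd^{-1}}=d^{az}.$$
This is the required pair, conjugated by $a$. ∎

### 4.4. The puncture relation

Suppose that $y_1,\dots,y_{n-1}$ satisfy the braid relations of type $A_{n-1}$, with no assumption on $y_n$. For each $1\le m<n$, the equation in (P7) is equivalent to
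$$B_2\big(y_m^{\,y_1\cdots y_{m-1}},\ y_n^{\,y_{m+1}\cdots y_{n-1}}\big).\tag{4.6}$$
To see this, put $v=y_2\cdots y_{n-1}$ and $P=y_1v$. Then $y_1\cdots y_{n-2}=P^{-1}vP$, so the equation says $y_n^P=y_n^v$. This is the case $m=1$. For general $m$, conjugate by $(y_2\cdots y_m)^{-1}$.

When $p$ has no loops and $n\geq3$, its spokes form the cycle $y_n\to\cdots\to y_1\to y_n$. So (4.6) says that $y_m$ and $y_n$ commute once the other spokes have been flipped away.

Call a labeling *good* if it satisfies (P1)–(P6) and one instance of (P7) per puncture, with $y_n$ on one of its own spokes.

**Proposition 4.4.** *Flips preserve good labelings.*

We use induction on the number of punctures. With no punctures, this is Lemma 4.3. The inductive hypothesis enters through the next lemma.

**Lemma 4.5.** *Let $s$ be good, and let $i\neq j$ be spokes at $p$. Let $t$ be obtained from $s$ by flips that keep $i$ and $j$. Then $t$ satisfies every instance of (P7) at $p$ with $y_n$ on $i$.*

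*Proof.* Cutting along $i$ removes the puncture $p$ and deletes $i$ from the quiver. The restriction of $s$ is good. By induction, the Artin relations not involving $i$ hold after any flips that keep $i$. The same is true for $j$.

So (4.1) and Corollary 4.2 apply to all flips that keep both arcs. By Theorem 2.1 for $\Sigma$ cut along $i$ and $j$, the labeling reached by such flips depends, up to conjugation, only on the triangulation reached.

All triangulations in which $i,j$ are the only arcs at $p$ contain the same bigon. They are connected by flips outside it, and these do not change the labels of $i,j$. Hence the statement $Z(i,j)$ that these labels commute involves no choices. It is symmetric in $i$ and $j$.

Formula (4.6) needs no relation involving $y_n$. So each instance of (P7) with $y_n$ on $i$, for $s$ or for $t$, is equivalent to $Z(i,j)$.

Now $s$ satisfies an instance with $y_n$ on some spoke $i_0$. If $i_0\ne i$, this gives $Z(i_0,i)=Z(i,i_0)$, and hence an instance with $y_n$ on $i$. Thus $Z(i,j)$ holds. ∎

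*Proof of Proposition 4.4.* Let $s$ be good and $t=\mu_ks$. By Corollary 4.2, a flip preserves goodness if it lies on a face whose other edges do. We call this *closing a face*.

**Light flips.** By Lemma 4.3, it suffices to check (P7) for $t$ at each puncture $p$. There is nothing to check if $p$ is univalent in $t$. Lemma 4.5 applies if $s$ and $t$ share two spokes at $p$.

A triangle with a spoke at $p$ as a side has exactly two such sides, counted with multiplicity. So a unique spoke is a radius. In that case either $p$ is univalent, or $p$ is the base point of the loop and all other triangles have all their vertices at $p$. In particular $s$ and $t$ always share a spoke $r$, and three cases remain.

1. *On exactly one side, $r$ is the only spoke.* Then $k=\ell(r)$ on that side. If $p$ is univalent in $s$, then (P7) for $t$ is the Artin relation of $r,k$ in $s$. If $p$ is the base point, every sequence in (P7) on that side begins with $k$. So the instances with $y_n$ on $r$ are the same for $s$ and $t$, and one of them holds, by goodness or by Lemma 4.5.

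2. *On both sides the spokes are $r$ and $k$.* They form an annulus, one of whose third sides is a loop $a$ at $p$. If $a$ is heavy, (P7) is (P3). It is preserved because $(g^a,b)\sim(b^{a^b},g)$, where $b$ is the flipped arc on the appropriate side. The case of light $a$ is treated below.

3. *On both sides $r$ is the only spoke, and $p$ is the base point.*

This settles every light flip for which neither case 2 with light $a$ nor case 3 occurs at any puncture.

In case 2 with light $a$, the arcs $k,a$ span a pentagonal face. Its four arcs other than $a$ join the two ends of $r$. So each of its other edges keeps two spokes joining these ends, and changes no arc at any other puncture. These edges are already settled, and we close the face.

In case 3, close the face of $k$ and $\ell(r)$. Its other edges are light, and on none of them is $r$ a radius at both ends. So they are not in case 3.

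**Heavy flips.** We use induction on the number of radii. Suppose there are none. Then every puncture with a spoke has at least two, and the flip keeps them, so Lemmas 4.5 and 4.3 apply. If $r$ is a radius, close the face of $k$ and $\ell(r)$. Its other edges are light flips, or heavy flips with fewer radii. ∎

### 4.5. Proof of Theorem 3.3

By Proposition 4.4, every good labeling is stable.

Conversely, (T1)–(T5), duality and (4.6) express each instance of (P2)–(P7) as an Artin relation after some flips. So a stable labeling satisfies all instances of (P1)–(P7), and in particular is good.

By Theorem 3.2, the twists generate $Br_\Delta$, and $T_k\mapsto x_k$ extends to a homomorphism exactly when the $x_k$ satisfy (P1)–(P7). Hence these are defining relations, and one instance of (P7) per puncture suffices. ∎
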